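# Completeness of Adaptive Linear Estimating Equations

Claude

*Autonomous unpublished manuscript*

## Abstract

When regression data are collected by an unknown adaptive policy, least squares need not be asymptotically normal, and the known corrections increase the variance. We determine which variances are attainable. Fix any dimension and any set of covariate sequences that the policy might produce. We show that if an estimator with a design-based standard error is asymptotically normal under all such policies, then an adaptive linear estimating equation (ALEE) has the same precision to first order. Standard errors that also depend on the responses are matched in mean on every fixed design. For a single coefficient, when the experiment may stop early, the efficiency bound has a closed form: it is the information that remains if the nuisance parameters drift arbitrarily over time. The same quantity bounds the power of every asymptotically exact test. An explicit estimator attains the bound and is asymptotically normal under every policy.

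## 1 Introduction

Data from bandit algorithms and adaptive trials are often analyzed by someone who has the log of actions and responses, but not the rule that produced it. This analyst would like to report an estimate and a standard error whose normal approximation is correct whatever the rule was.

Let $S_n=\sum_{t\le n}x_tx_t^\top$ be the Gram matrix of the covariates. Lai and Wei [2] proved that ordinary least squares (OLS) is asymptotically normal when $S_n$ is *stable*, that is, asymptotically equivalent to a non-random matrix. Stability fails for common batched algorithms [4], and it conflicts with minimax regret [15, 16].

Normality can be restored by using known assignment probabilities [3] or a known batch structure [4]. Without such knowledge, one can use online debiasing [5, 6] or the ALEE method of Ying, Khamaru and Zhang [1]. Lin et al. [7] adapt ALEE to one coefficient when the other covariates are i.i.d. These methods generally give up precision relative to OLS. The first open question in [1] asks how the variance of ALEE compares with the best possible variance in dimension $d>1$.

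**Earlier optimality results.** The minimax bounds of [6, 8] show that some adaptive designs force a logarithmic loss on every estimator. They hold up to constants and concern a worst-case design. Hájek's convolution theorem [9] gives exact constants, and Shen et al. [10] develop such a theory for adaptive experiments under a directional form of stability. Godambe [11] optimizes within the class of martingale estimating equations, which leaves open whether other estimators do better. For a given policy, Gushchin [12] proves Cramér–Rao type bounds, and Hirano and Porter [13] derive limit experiments. Chen and Andrews [14] treat unknown policies in batched experiments, but require validity conditional on the design. To our knowledge, no earlier result describes the attainable variances when the policy is unknown and may be unstable.

We give such a description.

- **ALEE is a complete class** (Theorem 3.1). Every design-based precision attained by a procedure that is normal under all policies is attained by an ALEE. The competing procedure may be nonlinear, randomized, and tailored to Gaussian noise.
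- **One coefficient has an explicit efficiency bound** (Theorem 3.5). If stopping is possible, the nuisance covariates must be projected out separately at each moment in time. In a two-arm experiment with treatment share $\pi(s)$ at time $sn$, the usable information is $n\int_0^1\pi(1-\pi)\,ds$.
- **The bound is attained** (Theorem 3.6). The estimator is recursive and does not use the policy. It is normal even when all covariates are chosen adaptively.

## 2 Background and problem set-up

### 2.1 Adaptive linear model with an unknown policy

We observe
$$
y_t=x_t^\top\theta+\epsilon_t,\qquad t\in[n],\quad \theta\in\mathbb R^d. \tag{1}
$$
A *policy* draws each $x_t$ from a Markov kernel given the earlier data. Let $\mathcal F_{t-1}$ be generated by those data and $x_t$. The noise satisfies, for constants $\kappa>0$ and $C<\infty$,
$$
\mathbb E[\epsilon_t\mid\mathcal F_{t-1}]=0,\quad \mathbb E[\epsilon_t^2\mid\mathcal F_{t-1}]=\sigma^2,\quad \mathbb E[|\epsilon_t|^{2+\kappa}\mid\mathcal F_{t-1}]\le C. \tag{2}
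$$
*Gaussian noise* means that $\epsilon_t\mid\mathcal F_{t-1}\sim\mathcal N(0,\sigma^2)$. We treat $\sigma$ as known. In our constructions it may be replaced by a consistent estimate. The norm $\|\cdot\|$ is Euclidean for vectors and the operator norm for matrices.

We call $x=(x_1,\dots,x_n)$ the *design*. The analyst knows only that it belongs to a nonempty compact set $\mathcal D_n$. This set can encode an action set, a minimum number of pulls per arm, or bounds on $S_n$. A policy is *in* $\mathcal D_n$ if its design always lies there.

A *pivot* is a function
$$
T_n(\theta)=(b_n-A_n\theta)/\sigma,
$$
where $b_n\in\mathbb R^k$ and $A_n\in\mathbb R^{k\times d}$ are measurable functions of the data and of an independent random seed. We call $A_n$ the *precision*. Every studentized estimator $A_n(\tilde\theta-\theta)/\sigma$ has this form. When $k=d$ and $A_n$ is invertible, the reported covariance is $\sigma^2(A_n^\top A_n)^{-1}$.

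In asymptotic statements $d$ and $k$ are fixed. We take non-random matrices $B_n\succ0$ such that $u_t=B_n^{-1/2}x_t$ satisfies
$$
\sum_{t=1}^n\|u_t\|^2\le1,\qquad \max_t\|u_t\|\le\ell_n\to0\qquad\text{for all }x\in\mathcal D_n. \tag{3}
$$
If $\|x_t\|\le1$, one can take $B_n=nI$. Fix $\theta^*$ and put $\theta_n(h)=\theta^*+\sigma B_n^{-1/2}h$. We write $\mathbb E^x$ for expectation under the fixed design $x$, the parameter $\theta^*$ and Gaussian noise.

**Definition.** A sequence of pivots is *regular on* $\mathcal D_n$ if, with Gaussian noise,
$$
T_n(\theta_n(h))\xrightarrow{d}\mathcal N(0,I_k)\quad\text{under }\theta_n(h)
$$
for every $h\in\mathbb R^d$ and every sequence of policies in $\mathcal D_n$.

A normal approximation that holds uniformly over the parameter and the unknown policy has this property.

### 2.2 Adaptive linear estimating equations

Call weights $w_t\in\mathbb R^k$ *admissible* if each $w_t$ is a Borel function of $(x_1,\dots,x_t)$ and, uniformly on $\mathcal D_n$,
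$$
\Omega_n:=\sum_{t=1}^nw_tw_t^\top\preceq I_k,\qquad \max_t\|w_t\|\to0.
$$
With an independent $\zeta\sim\mathcal N(0,I_k)$, the ALEE pivot is
$$
T_n^w(\theta)=\frac1\sigma\sum_{t=1}^nw_t(y_t-x_t^\top\theta)+(I_k-\Omega_n)^{1/2}\zeta. \tag{4}
$$
The estimator solves $T_n^w(\theta)=0$, and its precision is $\sum_tw_tx_t^\top$. Filling the unused variance with simulated noise follows [1, Appendix B]. The next fact is essentially Proposition 2.1 of that paper.

**Proposition 2.1.** *Under (2), an ALEE pivot with admissible weights, evaluated at the true parameter, converges to $\mathcal N(0,I_k)$ along every sequence of parameters and of policies in $\mathcal D_n$.*

**Proof.** Write $\zeta$ as a sum of $n$ independent $\mathcal N(0,I_k/n)$ vectors revealed after the data. Then (4) is a sum of martingale differences whose conditional covariances add to $I_k$. Their conditional moments of order $2+\kappa$ add to $o(1)$. These are the conditions of the martingale central limit theorem [21, Corollary 3.1]. ∎

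Our subject is the converse. We begin with a finite-sample version, which holds for any $n$ and $d$ and does not need (3).

**Proposition 2.2.** *Let the noise be Gaussian and let $A_n=A_n(x)$ depend only on the design. Suppose $T_n(\theta)$ has mean zero under every $\theta$ and every policy in $\mathcal D_n$. Suppose also that $\mathbb E^x[T_n(\theta^*)T_n(\theta^*)^\top]\preceq I_k$ for all $x\in\mathcal D_n$. Then there are weights $w_t(x_1,\dots,x_t)$ with $\Omega_n\preceq I_k$ and $A_n(x)=\sum_tw_tx_t^\top$ on $\mathcal D_n$.*

**Proof.** Take $\sigma=1$, write $T=T_n(\theta^*)$, and put $p_t(x)=\mathbb E^x[T\epsilon_t]$. Bessel's inequality gives $\sum_tp_tp_t^\top\preceq I_k$. Under the fixed design $x$, the mean of $b_n$ is $A_n(x)\theta$. Differentiating this identity at $\theta^*$ gives $A_n(x)=\sum_tp_tx_t^\top$.

Let $x,x'\in\mathcal D_n$ agree up to time $t$, and fix a coordinate of $T$. Let $m$ and $m'$ be its conditional means given $\epsilon_1,\dots,\epsilon_t$ under the two designs. A policy can play the common prefix and then follow the design with the larger conditional mean. Another policy can follow the smaller. Both give mean zero, so
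$$
\mathbb E|m-m'|=\mathbb E\max(m,m')-\mathbb E\min(m,m')=0.
$$
Thus $p_t(x)=p_t(x')$, and we may take $w_t=p_t$. ∎

The switching argument is a converse to the conditional error principle of adaptive clinical trials [17, 18]. Predictable weights with a fixed variance budget also appear in that literature [19].

For a regular pivot, switching shows only that the vectors $(p_1,\dots,p_t)$ are close for designs with a common prefix. This does not make them close to predictable weights. For example, $p_t=\pm n^{-1/2}$, with the sign determined by $x_{t+1}$, passes that test. The asymptotic theorem therefore requires new weights.

## 3 Main results

Section 3.1 gives the general theorem. Section 3.2 applies it to multi-arm bandits, and Section 3.3 treats one coefficient under general covariates. Proofs not given here are in the Appendix.

### 3.1 Completeness

For a regular pivot, define the mean precision at a fixed design by
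$$
\bar A_n(x)=\mathbb E^x\big[A_n\,\mathbf 1\{\|A_nB_n^{-1/2}\|\le2\}\big].
$$
The truncation avoids moment assumptions. By Lemma A.1, the event in the indicator has probability tending to one, uniformly on $\mathcal D_n$.

**Theorem 3.1.** *Assume (3), and let $T_n$ be regular on $\mathcal D_n$. There are admissible weights with the following properties.*

*(a) They reproduce the mean precision on all designs at once:*
$$
\sup_{x\in\mathcal D_n}\Big\|\Big(\sum_{t=1}^nw_tx_t^\top-\bar A_n(x)\Big)B_n^{-1/2}\Big\|\to0. \tag{5}
$$

*(b) Along every sequence of fixed designs in $\mathcal D_n$, with Gaussian noise,*
$$
T_n(\theta^*)=\frac1\sigma\sum_{t=1}^nw_t\epsilon_t+R_n+o_p(1),\qquad \mathbb E^x[R_nR_n^\top]\preceq I_k-\Omega_n+o(1)I_k.
$$

*In particular, a function of the design is the precision of some regular pivot if and only if it is the precision of an admissible ALEE. In both cases equality is up to errors that vanish after multiplication by $B_n^{-1/2}$.*

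The precision of OLS depends only on the design. So do those of online debiasing and ALEE with covariate-based tuning. For any regular pivot of this kind, (5) compares two functions of $x$. The matching ALEE therefore has the same precision under *every adaptive policy* in $\mathcal D_n$. It is also valid at every parameter value and for all noise satisfying (2), although the competitor was assumed valid only locally and for Gaussian noise.

Finding the best possible variance is thus a deterministic problem. One must choose $w_t$ online to make $\sum_tw_tx_t^\top$ large, subject to $\Omega_n\preceq I_k$. When $\mathcal D_n$ is a single design, this is the Gauss–Markov problem.

For a nonnegative scalar precision that depends on the responses, Jensen's inequality shows that replacing it by its mean does not increase the expected interval length. Part (b) says that on designs where $\Omega_n\to I_k$, the competing pivot is itself asymptotically an ALEE pivot.

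The weights come from the following deterministic lemma. It follows a path built with knowledge of the future, using only approximate observations of that path, and spends almost no extra variance.

**Lemma 3.2.** *Let $\sum_t\|u_t\|^2\le1$ and $\max_t\|u_t\|\le\ell$. Given $p_t\in\mathbb R^k$, put $M_t=\sum_{i\le t}p_iu_i^\top$, and suppose $\|\hat M_t-M_t\|\le\delta$ for $0\le t\le n$. For $\mu>0$, define*
$$
w_t=\mu(\hat M_{t-1}-H_{t-1})u_t,\qquad H_t=\sum_{i\le t}w_iu_i^\top. \tag{6}
$$
*Then, with $\eta=\mu(\delta+\ell^2)$, for every $t$,*
$$
\mu(M_t-H_t)(M_t-H_t)^\top+\sum_{i\le t}w_iw_i^\top+(1-\eta)\sum_{i\le t}(p_i-w_i)(p_i-w_i)^\top\preceq\sum_{i\le t}p_ip_i^\top+\eta I_k. \tag{7}
$$

**Proof.** Fix a unit vector $\lambda$ and put $r_t=(M_t-H_t)^\top\lambda$. At step $t$, write $p=\lambda^\top p_t$ and $q=\lambda^\top w_t$. Then $r_t=r_{t-1}+(p-q)u_t$. Also $\mu r_{t-1}^\top u_t=q-e$, where $|e|\le\mu\delta\|u_t\|$. Hence
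$$
\mu\|r_t\|^2-\mu\|r_{t-1}\|^2=p^2-q^2-(1-\mu\|u_t\|^2)(p-q)^2-2(p-q)e.
$$
The last term is at most $\mu\delta\{(p-q)^2+\|u_t\|^2\}$. Summing over the steps gives (7). ∎

Recursion (6) is a least-mean-squares update, of the type used for online debiasing in [5]. Inequality (7) is a perturbed form of the energy inequality of Hassibi, Sayed and Kailath [20].

### 3.2 Multi-arm bandits

Let $x_t\in\{e_1,\dots,e_K\}$ with $K\ge2$, and let $N$ count the pulls of arm 1. Take $B_n=nI$. Let $\mathcal D_n$ consist of all arm sequences with $N\ge cn$, where $c\in[0,1)$.

**Corollary 3.3.** *Let $F$ be continuous on $[c,1]$. A regular pivot with precision $\sqrt n\,F(N/n)e_1^\top$ exists if and only if, for some $f$,*
$$
F(s)=\int_0^sf(r)\,dr\quad\text{for }s\in[c,1],\qquad \int_0^1f(r)^2\,dr\le1. \tag{8}
$$

The square-integrability condition imposed on the weight function in [1, Section 3.1.1] is therefore necessary for all regular estimators.

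OLS corresponds to $F(s)=\sqrt s$. By (8), no regular estimator has this precision at two different positive values of $s$, since attaining it at the first uses the entire budget. For $c>0$, the profile $F(s)=\gamma\sqrt s$ is attainable exactly when $\gamma^2\{1+\frac14\log(1/c)\}\le1$.

### 3.3 Contextual bandits and inference on one coefficient

Now let $d\ge2$, $\|x_t\|\le1$ and $B_n=nI$. The target is $\theta_1$; other contrasts reduce to it by rotation and scaling. A *pivot for $\theta_1$* has $A_n=\sqrt n\,a_ne_1^\top$, so its standard error is $\sigma/(\sqrt n|a_n|)$.

Good conditioning of $S_n$ does not ensure a normal estimator at the parametric rate.

**Corollary 3.4.** *Let $\mathcal D_n$ consist of all designs with $\lambda_{\min}(S_n)\ge n/(8d)$. There is a sequence of fixed designs in $\mathcal D_n$ along which every regular pivot for $\theta_1$ with $a_n\ge0$ satisfies $a_n\xrightarrow{p}0$.*

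OLS is $\sqrt n$-consistent throughout this class. So the attainable variance must depend on more than the final Gram matrix.

#### 3.3.1 The efficiency bound

Put $J_n(s)=S_{\lfloor ns\rfloor}/n$ for $s\in[0,1]$. Under any sequence of policies these paths are tight, and every limit is Lipschitz. A limit can be written as $J(s)=\int_0^s\Gamma(r)\,dr$, with $\Gamma\succeq0$ and $\operatorname{tr}\Gamma\le1$. It may be random. Define the *concurrent information* by
$$
\mathcal I(s)=\int_0^s\min_{\beta\in\mathbb R^{d-1}}\begin{pmatrix}1\\-\beta\end{pmatrix}^{\!\top}\Gamma(r)\begin{pmatrix}1\\-\beta\end{pmatrix}dr,\qquad \mathcal I=\mathcal I(1). \tag{9}
$$
The classical information for $\theta_1$ is the same expression with the minimum outside the integral.

Say that $\mathcal D_n$ is *closed under stopping* if $(x_1,\dots,x_t,0,\dots,0)\in\mathcal D_n$ for all $x\in\mathcal D_n$ and $0\le t\le n$.

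**Theorem 3.5.** *Let $\mathcal D_n$ be closed under stopping and let the noise be Gaussian. Fix any sequence of policies $\pi_n$ in $\mathcal D_n$.*

*(a) If a pivot for $\theta_1$ is regular on $\mathcal D_n$, and $(a_n,J_n)\xrightarrow{d}(a,J)$ under $\pi_n$ and $\theta^*$, then $a^2\le\mathcal I$ almost surely.*

*(b) Let $\phi_n$ be any tests whose rejection probabilities tend to $\alpha\in(0,1)$ under $\theta_n(h)$, for every $h$ with $h_1=0$ and every sequence of policies in $\mathcal D_n$. Suppose $J_n$ has a non-random limit under $\pi_n$ and $\theta^*$. Then, for every $h$,*
$$
\limsup_n\mathbb E_{\pi_n,\theta_n(h)}\phi_n\le\Phi\big(|h_1|\sqrt{\mathcal I}-\Phi^{-1}(1-\alpha)\big).
$$

Part (a) allows unstable policies and standard errors that depend on the responses. Part (b) assumes nothing about the form of the test. By inversion, it applies to every asymptotically exact confidence set.

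Both parts rest on Lemma A.2: a test that is exact under every stopping rule remains exact when the nuisance parameter changes over time. The proof uses only policies that follow $\pi_n$ and stop at one of finitely many times proportional to $n$. The bound therefore does not come from demanding validity for very short experiments.

#### 3.3.2 Weight construction

Write $x_t/\sqrt n=(\xi_t,z_t^\top)^\top$, with $\xi_t$ scalar, and put $Z_t=\sum_{i\le t}z_iz_i^\top$. Choose $\mu=\mu_n\to\infty$ with $\mu_n=o(n)$. Let $f$ have bounded variation on $[0,1]$, with $\int_0^1f^2\le1$, and put $F(v)=\int_0^vf$.

Let $t_0$ be the first time at which $\lambda_{\min}(Z_t)\ge\mu^{-1/4}$, or $n$ if there is none. Set $\rho_t=0$ and $\beta_t=0$ for $t\le t_0$. For $t>t_0$, compute
$$
\rho_t=\frac{\xi_t-\beta_{t-1}^\top z_t}{1+\mu\|z_t\|^2},\qquad \beta_t=\beta_{t-1}+\mu\rho_tz_t. \tag{10}
$$
Thus $\rho_t$ is the residual from a running regression of the target covariate on the others. Define
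$$
v_t=\sum_{i\le t}\rho_i^2,\qquad w_t=f(v_t)\rho_t.
$$
The proof shows that $v_t\le1$. Let $\hat\eta(\tau)$ be the least squares coefficient of $y_t-x_{t,1}\tau$ on the remaining covariates $x_{t,-1}$. The pivot is
$$
T_n(\tau)=\frac1\sigma\sum_{t=1}^nw_t\{y_t-x_{t,1}\tau-x_{t,-1}^\top\hat\eta(\tau)\}+(1-\Omega_n)_+^{1/2}\zeta, \tag{11}
$$
where the sum is zero if $t_0=n$. It is affine in $\tau$, and its root is the estimator.

**Theorem 3.6.**

*(a) Under (2), the pivot (11), evaluated at the true $\theta_1$, converges to $\mathcal N(0,1)$ along every sequence of parameters and of policies with $\|x_t\|\le1$.*

*(b) Suppose $J_n\xrightarrow{d}J$, and almost surely the lower right $(d-1)\times(d-1)$ block of $J(s)$ is nonsingular for all $s>0$. If $\mu_n\to\infty$ slowly enough, the precision of (11) satisfies $(a_n,J_n)\xrightarrow{d}(F(\mathcal I),J)$.*

*(c) Conversely, let $\mathcal D_n$ be closed under stopping, and take fixed designs in $\mathcal D_n$ with $J_n\to J$. Suppose a regular pivot for $\theta_1$ satisfies $a_n\xrightarrow{p}\tilde F(\mathcal I(s))$ when these designs are stopped at $\lfloor ns\rfloor$, for each $s\in[0,1]$. Then $\tilde F(0)=0$, $\tilde F$ is absolutely continuous, and $\int_0^{\mathcal I}(\tilde F')^2\le1$.*

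Taking $f=I_0^{-1/2}\mathbf 1_{[0,I_0]}$ attains both bounds of Theorem 3.5 whenever $\mathcal I=I_0$ in the setting of part (b). For the power bound, use the one-sided test. If $I_0$ is a wrong guess, precision suffers but validity does not.

Other choices of $f$ spread the precision over a range of values of $\mathcal I$. By part (c), these choices and their $L^2$ limits give all possible profiles. The requirement that $\mu_n$ grow slowly concerns only efficiency.

## 4 Numerical illustration

Consider a two-arm experiment with $x_t=(D_t,1)^\top$ and $D_t\in\{0,1\}$, so that $\theta_1$ is the treatment effect. A constant rescaling gives $\|x_t\|\le1$. If the treatment share near time $sn$ tends to $\pi(s)$, and $\bar\pi=\int_0^1\pi$, then
$$
\mathcal I=\int_0^1\pi(1-\pi)\,ds=\bar\pi(1-\bar\pi)-\int_0^1(\pi-\bar\pi)^2\,ds.
$$
In (10), $\beta_t$ is an exponentially weighted average of the assignments so far. The table gives exact values from these formulas. The last column is the smallest regular variance divided by the OLS variance.

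| Treatment share $\pi(s)$ | $\bar\pi(1-\bar\pi)$ | $\mathcal I$ | Variance ratio |
|---|---|---|---|
| $1/2$ throughout | $1/4$ | $1/4$ | $1$ |
| linear from $1/2$ to $1$ | $3/16$ | $1/6$ | $9/8$ |
| $1/2$ until $s=0.2$, then $1$ | $0.09$ | $0.05$ | $9/5$ |
| $0.1$ until $s=0.5$, then $0.9$ | $0.25$ | $0.09$ | $25/9$ |
| $0$ until $s=0.5$, then $1$ | $0.25$ | $0$ | $\infty$ |

Batched OLS [4] compares the arms only within batches. Theorem 3.5 shows that the resulting loss of between-batch information is unavoidable for exact inference under an unknown stopping rule.

## 5 Discussion

We have shown that ALEE attains every design-based variance available to a regular estimator, in any fixed dimension and for any known constraints on the design. For one coefficient with possible stopping, the efficient information is the concurrent information (9).

Three limits of the theory remain. First, Theorem 3.1 works at one normalization $B_n$, so it does not rank estimators whose precision is negligible on that scale. Proposition 2.2 covers all scales, but only for exactly unbiased pivots. Second, for vector targets, precisions that depend on the responses are matched only in mean on fixed designs. Third, the bounds concern asymptotically exact inference with an unknown policy. Conservative intervals, and procedures that use a known policy, are not subject to them.

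# Appendix

## A Proofs

After centering and scaling the responses, we take $\theta^*=0$ and $\sigma=1$.

### A.1 An information inequality for random precisions

**Lemma A.1.** *Consider a sequence of adaptive models $y_t=u_t^\top\gamma+\epsilon_t$, with $\gamma\in\mathbb R^q$, Gaussian noise and $\sum_t\|u_t\|^2\le1$. Put $\Delta_n=\sum_tu_ty_t$ and $V_n=\sum_tu_tu_t^\top$. Suppose statistics $(T_n,C_n)$ satisfy $T_n-C_n\gamma\xrightarrow{d}\mathcal N(0,I_k)$ under each $\gamma$. Then $(T_n,C_n,\Delta_n,V_n)$ is tight under $\gamma=0$, and every subsequential limit $(T,C,\Delta,V)$ satisfies*
$$
C^\top C\preceq V\preceq I_q\quad\text{a.s.},\qquad \mathbb E[C]=\mathbb E[T\Delta^\top].
$$

**Proof.** The likelihood ratio of $\gamma$ to $0$ is $\Lambda_{n,\gamma}=\exp(\gamma^\top\Delta_n-\gamma^\top V_n\gamma/2)$. Since $\Lambda_{n,\gamma}^2\le e^{\|\gamma\|^2}\Lambda_{n,2\gamma}$, its second moment is at most $e^{\|\gamma\|^2}$. The same calculation applies to any pair of parameters, so their laws are mutually contiguous.

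It follows that $T_n$ and each $T_n-C_ne_j$ are tight under $0$. Also $\mathbb E\|\Delta_n\|^2\le1$. This proves tightness.

Pass to a limit. By uniform integrability of the likelihood ratios, $T-C\gamma$ is standard normal under the law with density $\Lambda_\gamma=\exp(\gamma^\top\Delta-\gamma^\top V\gamma/2)$. Fix $\gamma$ and a unit vector $\lambda$. Evaluating the moment generating function at $r\lambda$, under the parameter $-r\gamma$, gives
$$
1=\mathbb E\exp\Big\{r(\lambda^\top T-\gamma^\top\Delta)+\frac{r^2}2\big(2\lambda^\top C\gamma-1-\gamma^\top V\gamma\big)\Big\}.
$$
Let $r\to\infty$. Fatou's lemma forces $2\lambda^\top C\gamma\le1+\gamma^\top V\gamma$ almost surely. By continuity, this holds simultaneously for all $\gamma$ and unit $\lambda$. Optimizing over the scale of $\gamma$ gives $(\lambda^\top C\gamma)^2\le\gamma^\top V\gamma$.

Finally, differentiate $\mathbb E[(T-C\gamma)\Lambda_\gamma]=0$ at $\gamma=0$. This is allowed because $T$ is Gaussian, $C$ and $V$ are bounded, and $\Delta$ has all exponential moments. ∎

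### A.2 Proof of Theorem 3.1

Write $T_n=T_n(0)$, $C_n=A_nB_n^{-1/2}$ and $\Delta_n=\sum_tu_t\epsilon_t$.

**Step 1: truncation.** Let $g_L$ be the projection onto the ball of radius $L$ in $\mathbb R^k$. Regularity holds along every sequence of policies. For fixed $L$, it follows that $\mathbb Eg_L(T_n)\to0$ uniformly over policies in $\mathcal D_n$.

Apply Lemma A.1 along any sequence of fixed designs. In each subsequential limit, $\|C\|\le1$. Hence $\bar A_n(x)B_n^{-1/2}$ converges along that subsequence to $\mathbb E[C]=\mathbb E[T\Delta^\top]$. By uniform integrability, $\mathbb E^x[g_L(T_n)\Delta_n^\top]$ converges to $\mathbb E[g_L(T)\Delta^\top]$.

These two limits differ by at most $(\mathbb E\|g_L(T)-T\|^2)^{1/2}$. Since $T$ is standard normal, this bound depends only on $L$ and $k$, and tends to zero as $L\to\infty$. Likewise, $\mathbb E[g_L(T)g_L(T)^\top]\to I_k$.

We can therefore choose $L_n\to\infty$ so slowly that $\psi_n=g_{L_n}(T_n)$ satisfies, uniformly in $x\in\mathcal D_n$,
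$$
L_n\omega_n\to0,\qquad \mathbb E^x[\psi_n\psi_n^\top]\to I_k,\qquad \mathbb E^x[\psi_n\Delta_n^\top]-\bar A_n(x)B_n^{-1/2}\to0. \tag{12}
$$
Here $\omega_n$ is the supremum of $\|\mathbb E\psi_n\|$ over policies in $\mathcal D_n$.

Define
$$
p_t(x)=\mathbb E^x[\psi_n\epsilon_t],\qquad M_t(x)=\sum_{i\le t}p_i(x)u_i^\top.
$$
Bessel's inequality and (12) give, uniformly in $x$,
$$
\sum_tp_tp_t^\top\preceq(1+o(1))I_k,\qquad M_n(x)=\bar A_n(x)B_n^{-1/2}+o(1). \tag{13}
$$

**Step 2: switching.** Let $x,x'\in\mathcal D_n$ agree up to time $t$. Fix a coordinate of $\psi_n$, and let $m,m'$ be its conditional means given $\epsilon_1,\dots,\epsilon_t$ under the two designs.

The two switching policies from Proposition 2.2 are in $\mathcal D_n$, so $\mathbb E|m-m'|\le2\omega_n$. Since $|m-m'|\le2L_n$, we get $\mathbb E(m-m')^2\le4L_n\omega_n$. Apply Bessel's inequality to $m-m'$ and sum over the $k$ coordinates:
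$$
\sum_{i\le t}\|p_i(x)-p_i(x')\|^2\le\delta_n^2:=4kL_n\omega_n\to0.
$$
By Cauchy–Schwarz and (3),
$$
\|M_t(x)-M_t(x')\|\le\delta_n. \tag{14}
$$

**Step 3: tracking.** For each prefix $(x_1,\dots,x_t)$, let $x^{[t]}$ be its lexicographically smallest continuation in $\mathcal D_n$. Compactness makes this a well-defined Borel function of the prefix. Put $\hat M_t=M_t(x^{[t]})$. This matrix is known at time $t$, and (14) gives $\|\hat M_t-M_t(x)\|\le\delta_n$.

Choose $\mu_n\to\infty$ with $\eta_n=\mu_n(\delta_n+\ell_n^2)\to0$, and define $w_t$ by (6). Then $w_t$ depends only on $x_1,\dots,x_t$. By (7) and (13), uniformly in $x$ and for large $n$,
$$
\Omega_n\preceq(1+o(1))I_k,\qquad \max_t\|M_t-H_t\|\le\sqrt{2/\mu_n}.
$$
Consequently,
$$
\max_t\|w_t\|\le\mu_n\big(\delta_n+\sqrt{2/\mu_n}\big)\ell_n\to0.
$$
Multiplying all weights by a non-random factor tending to one makes them admissible. Since $H_n=\sum_tw_tx_t^\top B_n^{-1/2}$, part (a) follows from (13).

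**Step 4: the remainder.** Put $R_n=\psi_n-\sum_tw_t\epsilon_t$, using the weights before rescaling. Under a fixed design the weights are non-random, so
$$
\mathbb E^x[R_nR_n^\top]=\mathbb E^x[\psi_n\psi_n^\top]-\sum_tp_tp_t^\top+\sum_t(p_t-w_t)(p_t-w_t)^\top.
$$
By (7) and (12), this is at most $I_k-\Omega_n+o(1)I_k$. Rescaling changes both sides by $o(1)$. Finally, $\psi_n=T_n$ with probability tending to one, which proves (b).

The concluding equivalence follows from (a) and Proposition 2.1. ∎

### A.3 Proofs of Corollaries 3.3 and 3.4

**Corollary 3.3.** Suppose (8) holds. Give the $j$th pull of arm 1 the weight $\sqrt n\int_{(j-1)/n}^{j/n}f$, and give other arms weight zero. The squared weight is at most $\int_{(j-1)/n}^{j/n}f^2$. The weights are therefore admissible, and they have the required precision.

Conversely, take the weights from Theorem 3.1, and let $w_1,\dots,w_n$ be their values when arm 1 is always pulled. For $s\in[c,1]$, consider the design that pulls arm 1 for $\lceil ns\rceil$ rounds and then pulls arm 2. It has the same first $\lceil ns\rceil$ weights. The first coordinate of (5) gives
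$$
n^{-1/2}\sum_{t\le\lceil ns\rceil}w_t\to F(s).
$$
The functions $r\mapsto\sqrt n\,w_{\lceil nr\rceil}$ lie in the unit ball of $L^2[0,1]$. Any weak limit point $f$ satisfies (8). ∎

**Corollary 3.4.** Let $x$ and $x'$ both cycle through $e_2,\dots,e_d$ during the first half of the experiment. In the second half, $x$ plays $(e_1+e_2)/\sqrt2$ and $x'$ plays $e_1$. For both designs, the limit of $\lambda_{\min}(S_n/n)$ is at least $1/\{8(d-1)\}$. Hence both lie in $\mathcal D_n$ for large $n$.

By (5), the second coordinate of $n^{-1/2}\sum_tw_tx_t$ tends to zero under both designs. Under $x'$, only the first half contributes to that coordinate. The first half is common to both designs, so under $x$ the contribution of the second half also tends to zero.

Under $x$, this last contribution equals the first coordinate of the whole sum. By (5), the truncated mean of $a_n$ tends to zero. Since $a_n\ge0$, the claim follows. ∎

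### A.4 Proof of Theorem 3.5

We first record a variational form of (9). Writing $c=(1,-\beta^\top)^\top$, we have, for $s<s'$,
$$
\mathcal I(s')-\mathcal I(s)=\inf_{\beta(\cdot)}\int_s^{s'}c(r)^\top\Gamma(r)c(r)\,dr. \tag{15}
$$
The infimum may be taken over step functions with rational jump points, or over $C^1$ functions.

To see this, fix a dense sequence in $\mathbb R^{d-1}$ that starts at $0$. At each $r$, choose the best of its first $j$ terms. This gives bounded measurable functions whose integrals decrease to the left side of (15). Since $\Gamma$ is bounded, approximation in $L^2$ finishes the argument.

Fix $0=s_0<s_1<\dots<s_m=1$ and put $n_j=\lfloor ns_j\rfloor$.

**Lemma A.2.** *Let $\mathcal D_n$ be closed under stopping, and fix $\tau\in\mathbb R$. Suppose $\phi_n\in[0,1]$ satisfies $\mathbb E\phi_n\to\alpha$ under $\theta_n(h)$, for every $h$ with $h_1=\tau$ and every sequence of policies in $\mathcal D_n$. Let $h^{(1)},\dots,h^{(m)}$ all have first coordinate $\tau$. Let $Q_n$ be the law of the data under $\pi_n$ when the parameter equals $\theta_n(h^{(j)})$ for $n_{j-1}<t\le n_j$. Then $\mathbb E_{Q_n}\phi_n\to\alpha$.*

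**Proof.** Let $U_j$ be the conditional mean of $\phi_n$ given the first $n_j$ observations, when all later covariates are set to zero. The later responses are then pure noise. So $U_j$ is the same function of the data for every parameter value.

For $j\ge2$, let $U_j'$ be the conditional mean of $U_j$ given the first $n_{j-1}$ observations, under $\pi_n$ and $\theta_n(h^{(j)})$. It is also the corresponding conditional mean under $Q_n$.

Consider policies that follow $\pi_n$ until $n_{j-1}$. They then either stop, or follow $\pi_n$ until $n_j$ and stop. These policies are in $\mathcal D_n$. One of them chooses the option with the larger of $U_{j-1}$ and $U_j'$, and another chooses the smaller. Under the constant parameter $\theta_n(h^{(j)})$, both give $\mathbb E\phi_n\to\alpha$. Therefore
$$
\mathbb E_{\pi_n,\theta_n(h^{(j)})}|U_j'-U_{j-1}|\to0.
$$
As in Lemma A.1, the likelihood ratio of $Q_n$ to this law has a bounded second moment. The same convergence therefore holds under $Q_n$, and $\mathbb E_{Q_n}U_j-\mathbb E_{Q_n}U_{j-1}\to0$.

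The hypothesis, applied to $\pi_n$ stopped at $n_1$, gives $\mathbb E_{Q_n}U_1\to\alpha$. Since $\mathbb E_{Q_n}U_m=\mathbb E_{Q_n}\phi_n$, summing over $j$ proves the lemma. ∎

**Part (a).** Consider the enlarged model with parameter $\gamma=(\tau,\eta_1,\dots,\eta_m)$, where $h^{(j)}=(\tau,\eta_j)$. It is an adaptive linear model of the kind in Lemma A.1.

Apply Lemma A.2 to continuous $[0,1]$-valued functions of $T_n(0)-a_n\tau$. It shows that this variable is asymptotically standard normal under every $\gamma$. Lemma A.1 now gives, almost surely and for all $\gamma$,
$$
a^2\tau^2\le\sum_{j=1}^mh^{(j)\top}\{J(s_j)-J(s_{j-1})\}h^{(j)}.
$$
Set $\tau=1$. Minimize over the $\eta_j$ and over the countably many rational partitions. By (15), $a^2\le\mathcal I$.

**Part (b).** Fix $h$ and a step function $c(\cdot)$ as in (15), with value $c_j$ on the $j$th interval. Let $Q_n$ correspond to $h^{(j)}=h-h_1c_j$. These vectors have first coordinate zero, so Lemma A.2 gives $\mathbb E_{Q_n}\phi_n\to\alpha$.

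Under $Q_n$, the log likelihood ratio of the constant parameter $\theta_n(h)$ to $Q_n$ is
$$
\frac{h_1}{\sqrt n}\sum_tc(t/n)^\top x_t\,\epsilon_t-\frac{h_1^2}{2n}\sum_t\{c(t/n)^\top x_t\}^2.
$$
By contiguity, $J_n\to J$ in probability under $Q_n$. The martingale central limit theorem gives the limit $\mathcal N(-\nu/2,\nu)$, where $\nu=h_1^2\int_0^1c^\top\Gamma c$.

For such likelihood ratios, the Neyman–Pearson lemma bounds the limiting power by $\Phi(\sqrt\nu-\Phi^{-1}(1-\alpha))$; see [22, Chapter 15]. Minimizing over $c$ with (15) proves the claim. ∎

### A.5 Proof of Theorem 3.6

We may assume $\mu\ge1$. For $t>t_0$, (10) gives $\rho_t=\xi_t-\beta_t^\top z_t$. Hence, for all $t$,
$$
\frac{\|\beta_t\|^2-\|\beta_{t-1}\|^2}{\mu}=2\rho_t(\xi_t-\rho_t)-\mu\rho_t^2\|z_t\|^2\le\xi_t^2-\rho_t^2. \tag{16}
$$
Summing gives $\|\beta_t\|^2/\mu+v_t\le1$. In particular, $|\rho_t|\le2\sqrt{\mu/n}$.

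The function $f$ has bounded variation and $v_t$ is nondecreasing. Riemann sums and summation by parts therefore give, uniformly over designs,
$$
\sum_tf(v_t)^j\rho_t^2=\int_0^{v_n}f^j+O(\mu/n),\qquad j=1,2, \tag{17}
$$
$$
r_n:=\sum_tw_tz_t=\frac1\mu\sum_tf(v_t)(\beta_t-\beta_{t-1})=O(\mu^{-1/2}). \tag{18}
$$

**Part (a).** At the true value of $\theta_1$,
$$
T_n(\theta_1)=\sum_tw_t\epsilon_t+(1-\Omega_n)_+^{1/2}\zeta-r_n^\top Z_n^{-1}\sum_tz_t\epsilon_t,
$$
where the last term is absent if $t_0=n$. If $t_0<n$, then $\|Z_n^{-1}\|\le\mu^{1/4}$. Since $\mathbb E\|\sum_tz_t\epsilon_t\|^2\le1$, the last term is $O_p(\mu^{-1/4})$ by (18).

The weights are predictable and uniformly small, and (17) gives $\Omega_n\le1+o(1)$. The proof of Proposition 2.1 applies to the first two terms, whose total conditional variance tends to one.

**Part (b).** The slope of (11) gives
$$
a_n=\sum_tw_t\xi_t-r_n^\top Z_n^{-1}\sum_tz_t\xi_t,
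$$
and the second term is $O(\mu^{-1/4})$. Solve the equality in (16) for $\rho_t\xi_t$, use (17), and sum by parts. This yields
$$
a_n=F(v_n)+O\big(\max_t\|\beta_t\|^2/\mu\big)+o(1). \tag{19}
$$

The quantity $a_n$ depends only on the matrices $x_tx_t^\top$, hence only on the path $J_n$. By Skorokhod representation, we may assume $d_n:=\sup_s\|J_n(s)-J(s)\|\to0$ almost surely. Take any non-random $\mu_n\to\infty$ slow enough that $\mu_n^{3/2}d_n\to0$ in probability. By passing to subsequences, it suffices to work on a sample path where this product tends to zero. The nonsingularity assumption gives $t_0/n\to0$.

*Lower bound on $v_t$.* Put $c_t=(1,-\beta_t^\top)^\top$. For $t>t_0$,
$$
\rho_t^2=c_t^\top\{J_n(t/n)-J_n((t-1)/n)\}c_t.
$$
We have $\|c_t\|^2\le2\mu$ and $\sum_t\|c_t-c_{t-1}\|=\mu\sum_t|\rho_t|\|z_t\|\le\mu$. By summation by parts, replacing $J_n$ with $J$ changes any partial sum by $O(\mu^{3/2}d_n)$. Definition (9) then gives, uniformly in $t$,
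$$
v_t\ge\mathcal I(t/n)-t_0/n-O(\mu^{3/2}d_n)=\mathcal I(t/n)-o(1). \tag{20}
$$

*Upper bound on $v_t$.* Fix $\varepsilon>0$. Choose a $C^1$ function $\beta^\circ$ that comes within $\varepsilon$ of the infimum in (15) on $[0,1]$. Put $\beta_t^\circ=\beta^\circ(t/n)$ and $\rho_t^\circ=\xi_t-\beta_t^{\circ\top}z_t$. Then
$$
\|\beta_t-\beta_t^\circ\|^2-\|\beta_{t-1}-\beta_t^\circ\|^2\le2\mu\rho_t(\rho_t^\circ-\rho_t)\le\mu\{(\rho_t^\circ)^2-\rho_t^2\}.
$$
Replacing $\beta_t^\circ$ by $\beta_{t-1}^\circ$ in the second norm costs $O(\sqrt\mu)$ in total over all steps. Summing and dividing by $\mu$ gives, uniformly in $t$,
$$
v_t+\|\beta_t\|^2/\mu\le\sum_{i\le t}(\rho_i^\circ)^2+O(\mu^{-1/2})\le\mathcal I(t/n)+\varepsilon+o(1). \tag{21}
$$
The last inequality uses $J_n\to J$ and the fact that the excess integrand in (15) is nonnegative.

Since $\varepsilon$ is arbitrary, (20) and (21) imply $v_n\to\mathcal I$ and $\max_t\|\beta_t\|^2/\mu\to0$. Now (19) proves the claim.

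**Part (c).** Take the weights from Theorem 3.1 along the unstopped designs. Stopping does not change earlier weights, so (5) gives
$$
n^{-1/2}\sum_{t\le ns}w_tx_t\to\tilde F(\mathcal I(s))\,e_1\qquad\text{for every }s\in[0,1].
$$
In particular, $\tilde F(0)=0$. Let $s<s'$, and let $c$ be a step function with first coordinate one. Then
$$
n^{-1/2}\sum_{ns<t\le ns'}w_t\,x_t^\top c(t/n)\to\tilde F(\mathcal I(s'))-\tilde F(\mathcal I(s)).
$$
Cauchy–Schwarz and (15) yield
$$
\{\tilde F(\mathcal I(s'))-\tilde F(\mathcal I(s))\}^2\le\{\mathcal I(s')-\mathcal I(s)\}\,\liminf_n\sum_{ns<t\le ns'}w_t^2.
$$
The function $\mathcal I(\cdot)$ is continuous and $\Omega_n\le1$. Hence every partition $0=q_0<\dots<q_m=\mathcal I$ satisfies
$$
\sum_{j=1}^m\frac{\{\tilde F(q_j)-\tilde F(q_{j-1})\}^2}{q_j-q_{j-1}}\le1.
$$
Thus the piecewise linear interpolants of $\tilde F$ have derivatives in the unit ball of $L^2$, and $\tilde F$ is continuous. Taking a weak limit as the mesh tends to zero shows that $\tilde F$ is absolutely continuous with $\int_0^{\mathcal I}(\tilde F')^2\le1$. ∎
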